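\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\calclayout

\title{A direct proof of the Auslander-Reiten formula for complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}

\theoremstyle{definition}
\newtheorem{exm}[lem]{Example}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Mod}{\operatorname{Mod}\nolimits}
\newcommand{\Inj}{\operatorname{Inj}\nolimits}
\newcommand{\proj}{\operatorname{proj}\nolimits}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\Ker}{\operatorname{Ker}\nolimits}
\renewcommand{\Im}{\operatorname{Im}\nolimits}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\def\La{\Lambda}
\def\bfD{\mathbf D}
\def\bfK{\mathbf K}

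\begin{document}

\begin{abstract}
A short proof of the Auslander-Reiten formula of Krause and Le is
given. Both sides of the formula are computed from a single complex,
which consists of the graded maps vanishing in low degrees. The
argument is valid over any ring, and the duality is expressed by a
finite sum.
\end{abstract}
\maketitle

\section{Introduction}

Over a noetherian algebra $\La$ with Matlis duality $D$, the
Auslander-Reiten formula for modules \cite{AR} is a special case of an
isomorphism
$$D\Hom_{\bfK(\Inj\La)}(X,Y)\cong
\Hom_{\bfK(\Inj\La)}(Y,P\otimes_\La D\La)$$
which is due to Krause and Le \cite[Theorem~3.4]{KL}. Here, $X$ is an
injective resolution of a bounded complex of finitely generated
modules, $P$ is a resolution of that complex by finitely generated
projectives, and $Y$ is any complex of injectives. In this note, we
derive the isomorphism from the duality for projective modules and one
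inductive construction of a homotopy.

The difficulty lies in the fact that $Y$ may be unbounded. To compute
the left hand side, one totalizes the modules $\Hom_\La(X^i,Y^j)$ using
products. The right hand side is dual to what one gets from the modules
$\Hom_\La(P^i,Y^j)$ using coproducts. Neither of these two
totalizations is invariant under the quasi-isomorphism $P\to X$.

We know of three ways in which this has been overcome. Krause and Le
first treat compact $Y$, and then invoke the compact generation of
$\bfK(\Inj\La)$ \cite{K}, Brown representability, and the theory of
pure-injective objects. Iyengar and Krause \cite[Lemma~2.1]{IK} prove a
formula for $\Hom_{\bfK(\Inj\La)}(X,Y)$ which yields the above one
after dualizing. They write $Y$ as a homotopy colimit of truncations
and use that $X$ is compact. The work closest to ours is that of
Oppermann, Psaroudakis, and Stai \cite{OPS}, who establish the formula
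over an arbitrary ring. They start from a bounded complex $M$, for
which the two totalizations agree, and there are then two comparisons
to be made. The passage from $M$ to $P$ uses double complexes, and the
passage from $M$ to $X$ uses the left adjoint of the inclusion
$\bfK(\Inj\La)\to\bfK(\Mod\La)$.

Our observation is that a third totalization makes these detours
unnecessary. Consider the graded maps into $Y$ which vanish in all
sufficiently low degrees. On $X$, these form the product, because $X$
is bounded below. On $P$, they form the coproduct, because $P$ is
bounded above. Moreover, their cohomology is a functor on the whole
derived category, where $X$ and $P$ are isomorphic. Thus a single
comparison gives the formula together with its naturality. No
intermediate complex, adjoint functor, homotopy colimit, or compactness
argument is needed.

The ingredients are not new; our contribution is to combine them in
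this way. Totalizations by Laurent series and their exactness
properties were studied by Bergman \cite[\S6]{B} and H\"uttemann
\cite[\S1]{Hu}. Lemma~\ref{le:acyclic} is an instance of their
acyclicity result, and its proof is the classical comparison argument
for injective resolutions. The pairing in Lemma~\ref{le:complexes} is
the familiar one behind Happel's duality for perfect complexes
\cite{H}, and a version for double complexes is used in \cite{OPS}. We
include proofs of all these facts.

\section{Maps vanishing in low degrees}

Let $k$ be any commutative ring and $\La$ any $k$-algebra. Modules are
right modules. We write $\Mod\La$ for their category, and $\Inj\La$ and
$\proj\La$ for the subcategories of injective and of finitely generated
projective modules. The letters $\bfK$ and $\bfD$ stand for homotopy
categories and derived categories of cochain complexes.

For complexes $A$ and $Y$, an element of degree $n$ in the total Hom
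complex $\Hom_\La(A,Y)$ is a family $f$ of maps
$f^i\colon A^i\to Y^{i+n}$, and the differential is
$$\partial f=df-(-1)^nfd.$$
By the definition of homotopy,
$H^0\Hom_\La(A,Y)=\Hom_{\bfK(\Mod\La)}(A,Y)$.

\begin{defn}
Let $\Hom^+_\La(A,Y)$ be the subcomplex of $\Hom_\La(A,Y)$ consisting
in each degree of those $f$ which satisfy $f^i=0$ for $i\ll0$. The
bound is allowed to depend on $f$.
\end{defn}

The vanishing condition survives composition with a graded map on
either side, in particular with a differential, a chain map, or a
homotopy. So we have indeed a subcomplex, and $H^0\Hom^+_\La(-,-)$ is a
bifunctor on $\bfK(\Mod\La)$.

\begin{lem}\label{le:acyclic}
If $C$ is an acyclic complex and $Y$ is a complex of injective modules,
then $\Hom^+_\La(C,Y)$ is acyclic.
\end{lem}
\begin{proof}
After shifting $Y$, it is enough to consider a cycle of degree zero,
that is, a chain map $f\colon C\to Y$ with $f^i=0$ for all $i$ less
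than some integer $a$. We construct maps $h^i\colon C^i\to Y^{i-1}$
such that
$$f^i=dh^i+h^{i+1}d.$$
Put $h^i=0$ for $i\le a$. Then the equation holds in degrees less than
$a$. Now let $i\ge a$, and suppose that the $h^j$ with $j\le i$ are
given and that the equation holds in degrees less than $i$. Then
$$(f^i-dh^i)d=d(f^{i-1}-h^id)=ddh^{i-1}=0.$$
Thus $f^i-dh^i$ vanishes on $\Im d^{i-1}=\Ker d^i$ and induces a map
$\Im d^i\to Y^i$. As $Y^i$ is injective, this extends to the required
map $h^{i+1}\colon C^{i+1}\to Y^i$. We obtain an element $h$ of
$\Hom^+_\La(C,Y)$ with $\partial h=f$.
\end{proof}

\begin{lem}\label{le:derived}
The assignment $(A,Y)\mapsto H^0\Hom^+_\La(A,Y)$ induces a functor
$$\bfD(\Mod\La)^\op\times\bfK(\Inj\La)\lto\Mod k.$$
\end{lem}
\begin{proof}
Let $s\colon A\to B$ be a quasi-isomorphism with mapping cone $C$. A
graded map on $C=A[1]\amalg B$ vanishes in low degrees precisely when
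its two components do. So $\Hom^+_\La(C,Y)$ is isomorphic to a shift of
the mapping cone of $\Hom^+_\La(s,Y)$, and Lemma~\ref{le:acyclic} shows
that $H^0\Hom^+_\La(s,Y)$ is invertible. Now recall that
$\bfD(\Mod\La)$ is obtained from $\bfK(\Mod\La)$ by inverting the
quasi-isomorphisms.
\end{proof}

\section{The duality formula}

In this section, we dualize the complex $\Hom^+_\La(P,Y)$ and deduce
the formula. Choose any injective $k$-module $E$, and put
$$D=\Hom_k(-,E)\quad\text{and}\quad\nu=-\otimes_\La D\La.$$
The bimodule structure on $D\La$ is $(a\phi b)(c)=\phi(bca)$. We start
with the standard duality for modules.

\begin{lem}\label{le:modules}
For $P$ in $\proj\La$ and $N$ in $\Mod\La$, there is an isomorphism
$$\Hom_\La(N,\nu P)\lto D\Hom_\La(P,N),\quad g\mapsto\pair{g}{-},$$
which is natural in $P$ and $N$. In particular, $\nu P$ is injective.
\end{lem}
\begin{proof}
For $P=\La$, this is the bijection $\Hom_\La(N,D\La)\to DN$ sending $g$
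to the form $y\mapsto g(y)(1)$. Its inverse sends $\psi$ to the map $g$
with $g(y)(a)=\psi(ya)$. The bijection is natural in $N$. It is also
natural for the endomorphisms of $P=\La$, because
$(a\,g(y))(1)=g(ya)(1)$ for $a\in\La$. Both sides are additive functors
of $P$, so it extends to a natural isomorphism on all direct summands
of finite direct sums of copies of $\La$. Finally, $\nu P$ is injective
since $D\Hom_\La(P,-)$ is exact.
\end{proof}

Written out, the naturality says that
\begin{equation}\label{eq:nat}
\pair{\nu(u)g}{f}=\pair{g}{fu}\quad\text{and}\quad
\pair{gv}{f}=\pair{g}{vf}
\end{equation}
for maps $u$ in $\proj\La$ and $v$ in $\Mod\La$, whenever the terms are
defined.

For a complex $V$ of $k$-modules, the dual $DV$ has the term
$D(V^{-n})$ in degree $n$, on which the differential is
$\psi\mapsto(-1)^{n+1}\psi\partial$.

\begin{lem}\label{le:complexes}
Let $P$ be a complex in $\proj\La$ with $P^i=0$ for $i\gg0$, and let
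$Y$ be a complex of $\La$-modules. There is an isomorphism of complexes
$$\Hom_\La(Y,\nu P)\cong D\Hom^+_\La(P,Y),$$
natural in $P$ and $Y$.
\end{lem}
\begin{proof}
Since $P$ is bounded above, a graded map $P\to Y$ vanishes in low
degrees if and only if it has finitely many non-zero components. Thus
in degree $n$ the two complexes are
$$\prod_i\Hom_\La(Y^{i-n},\nu P^i)\quad\text{and}\quad
D\Big(\coprod_i\Hom_\La(P^i,Y^{i-n})\Big).$$
Write $g_i\colon Y^{i-n}\to\nu P^i$ for the components of an element
$g$ on the left. The functor $D$ turns coproducts into products, so by
Lemma~\ref{le:modules} the pairing
$$\pair{g}{f}=\sum_i(-1)^i\pair{g_i}{f^i}$$
identifies these two modules, naturally in $P$ and $Y$. It remains to
compare the differentials. For $g$ of degree $n$ and $f$ of degree
$-n-1$, the rules (\ref{eq:nat}) give
\begin{align*}
\pair{\partial g}{f}
&=\sum_i(-1)^i\big(\pair{g_{i-1}}{f^id}-(-1)^n\pair{g_i}{df^i}\big)\\
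&=(-1)^{n+1}\sum_i(-1)^i\pair{g_i}{df^i+(-1)^nf^{i+1}d}
=(-1)^{n+1}\pair{g}{\partial f}.\qedhere
\end{align*}
\end{proof}

\begin{thm}\label{th:main}
Let $X$ be a complex of $\La$-modules with $X^i=0$ for $i\ll0$, let $P$
be a complex in $\proj\La$ with $P^i=0$ for $i\gg0$, and let
$q\colon P\to X$ be an isomorphism in $\bfD(\Mod\La)$. For every
complex $Y$ of injective $\La$-modules, there is an isomorphism
\begin{equation}\label{eq:main}
D\Hom_{\bfK(\Mod\La)}(X,Y)\cong
\Hom_{\bfK(\Inj\La)}(Y,P\otimes_\La D\La).
\end{equation}
It is natural in $Y$ and in the triple $(X,P,q)$. Here, a morphism
$(X,P,q)\to(X',P',q')$ is a pair of chain maps $\alpha\colon X\to X'$
and $\beta\colon P\to P'$ with $\alpha q=q'\beta$ in $\bfD(\Mod\La)$.
\end{thm}
\begin{proof}
We compute as follows.
\begin{alignat*}{2}
D\Hom_{\bfK(\Mod\La)}(X,Y)
&=DH^0\Hom^+_\La(X,Y)&&\qquad\text{$X$ bounded below}\\
&\cong DH^0\Hom^+_\La(P,Y)&&\qquad\text{Lemma~\ref{le:derived}}\\
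&\cong H^0D\Hom^+_\La(P,Y)&&\qquad\text{$D$ exact}\\
&\cong H^0\Hom_\La(Y,\nu P)&&\qquad\text{Lemma~\ref{le:complexes}}
\end{alignat*}
The last term is the right hand side of (\ref{eq:main}), as $\nu P$
consists of injectives. Each step is natural. For the second one, apply
the functor of Lemma~\ref{le:derived} to the equation
$\alpha q=q'\beta$.
\end{proof}

Let us specialize to the setting of \cite{KL}. Thus $k$ is noetherian,
local, and complete, $E$ is an injective envelope of its residue field,
and $\La$ is a finitely generated $k$-module. A complex $X$ with
bounded and finitely generated cohomology then has the usual resolution
$\pi X$, a bounded above complex in $\proj\La$. By its definition,
$\pi$ is a functor with values in $\bfK^-(\proj\La)$ which comes with a
natural isomorphism $q_X\colon\pi X\to X$ in $\bfD(\Mod\La)$. We use
nothing else about it.

\begin{cor}[Krause/Le]
In this setting, let $X$ be a bounded below complex of injective
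modules whose cohomology modules are finitely generated and vanish in
large degrees. For every complex $Y$ of injective modules,
$$D\Hom_{\bfK(\Inj\La)}(X,Y)\cong
\Hom_{\bfK(\Inj\La)}(Y,(\pi X)\otimes_\La D\La),$$
naturally in $X$ and $Y$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{th:main} to $(X,\pi X,q_X)$, and note that
$\bfK(\Inj\La)$ is a full subcategory of $\bfK(\Mod\La)$. A map
$\alpha\colon X\to X'$ gives the morphism of triples
$(\alpha,\pi\alpha)$.
\end{proof}

\section{An explicit form of the duality}

In this section, we record what the proof says about the isomorphism
itself. Nothing here is needed for the results above.

\begin{rem}
Suppose that $q$ is represented by a chain map. Then (\ref{eq:main})
matches the class of a chain map $g\colon Y\to\nu P$ with the linear
form
\begin{equation}\label{eq:sum}
\Hom_{\bfK(\Mod\La)}(X,Y)\lto E,\quad
f\mapsto\sum_i(-1)^i\pair{g^i}{f^iq^i}.
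\end{equation}
Only the finitely many degrees in which both $P$ and $X$ are non-zero
contribute, whatever $Y$ is.
\end{rem}

\begin{rem}
No assumption on $\La$ was made in Theorem~\ref{th:main}. Taking for
$X$ an injective resolution of a bounded complex which has a resolution
by finitely generated projectives, one recovers the formula of
\cite{OPS}. One may also take for $X$ the bounded complex itself.
\end{rem}

Our final example shows that neither of the usual totalizations can
replace $\Hom^+_\La$.

\begin{exm}
Take a field $k=E$ and $\La=k[x]/(x^2)$. Let $Y$ be the acyclic complex
with $\La$ in each degree and differential $x$. The subcomplex
$X=Y^{\ge0}$ and the quotient complex $P=Y^{\le0}$ both resolve the
simple module, and multiplication by $x$ in degree zero is a
quasi-isomorphism $q\colon P\to X$. Let $f\colon X\to Y$ be the
inclusion and $g\colon Y\to P$ the projection. Identify $\La$ with
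$D\La$ by sending $1$ to the form $a+bx\mapsto b$. Then $\nu P=P$, and
the sum (\ref{eq:sum}) equals $1$. So the class of $f$ is non-zero.

With products, this class is lost on passing to $P$, since $fq$ is
null-homotopic. The null-homotopies are the families $h$ with
$h^i\equiv(-1)^i$ modulo $x$ for all $i\le0$, and none of them lies in
$\Hom^+_\La(P,Y)$. With coproducts, the class is already missing for
$X$. Indeed, a chain map $X\to Y$ with finitely many non-zero
components has all of them in $x\La$, and descending induction gives a
null-homotopy with finitely many non-zero components.
\end{exm}

\end{document}
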